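\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\mk}{mk}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\FQ}{\mathbf{FQSym}}

\title{A sieve proof of the Goulden--Jackson cluster method in the Malvenuto--Reutenauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhuang showed that the Goulden--Jackson cluster method for consecutive patterns comes from an identity in the Malvenuto--Reutenauer algebra. We prove this identity, for an arbitrary set of patterns, by exchanging the order of summation in one finite sum. The usual proofs rest on the unique decomposition of a marked word or marked permutation into letters and clusters. Ours does without this decomposition and uses only the geometric series and the binomial theorem. The same calculation gives the cluster method for words.
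\end{abstract}

\noindent\textbf{\small Keywords:} {\small consecutive patterns, cluster method, Malvenuto--Reutenauer algebra, inclusion--exclusion}

\section{Introduction}

Write $\Sn_n$ for the set of permutations $\pi=\pi_1\pi_2\cdots\pi_n$ of $[n]=\{1,2,\dots,n\}$, and $\Sn$ for the union of the $\Sn_n$ over all $n\geq0$. If $w$ is a sequence of distinct integers, its \textit{standardization} $\std(w)$ is the permutation whose letters are in the same relative order as those of $w$. Thus $\std(6294)=3142$.

Given a set $\Gamma\subseteq\Sn$ of \textit{consecutive patterns}, an \textit{occurrence} in $\pi$ is a factor $\pi_i\pi_{i+1}\cdots\pi_j$, taken together with its position, whose standardization belongs to $\Gamma$. The number of occurrences is denoted $\occ_\Gamma(\pi)$. For example, when $\Gamma=\{132\}$ the occurrences in $2541637$ are $254$ and $163$.

Goulden and Jackson \cite{GJ} reduced the enumeration of words by occurrences of given factors to the enumeration of ``clusters'' of overlapping occurrences, and Elizalde and Noy \cite{EN} carried their method over to permutations. Zhuang \cite{Z} then found an identity in the Malvenuto--Reutenauer algebra whose homomorphic images include the formula of Elizalde and Noy, its $q$-analogue, and refinements by descents and peaks of the inverse permutation. The proof in \cite{Z} realizes the algebra in noncommuting variables, transfers occurrences and clusters from permutations to words, and invokes the cluster method for words. A more direct proof, which works with the permutations themselves, is given in the extended abstract \cite{Zabs}.

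The classical argument for the cluster method, presented concisely by Gessel \cite[Section 2]{Ge}, inverts the \textit{cluster} series and identifies the result by means of a unique decomposition into letters and clusters. In this paper we invert the \textit{occurrence} series instead. Each coefficient of its inverse is an alternating sum over the ways of cutting one permutation. A cluster is by definition a marked permutation that cannot be cut, so this alternating sum is the sieve which counts clusters, and no decomposition is needed.

\subsection{Outline}

Section 2 recalls the definitions. The proof is in Section 3, where we also treat words and compare our argument with earlier ones. Section 4 contains closing remarks.

\section{Preliminaries}

\subsection{Clusters}

From now on, every pattern in $\Gamma$ has length at least 2. A \textit{marked permutation} is a pair $c=(\pi,T)$ in which $T$ is a set of occurrences in $\pi$, and we put $\mk_\Gamma(c)=|T|$. It is a \textit{concatenation} of $(\alpha,T')$ and $(\beta,T'')$ if $\pi=uv$ with $\std(u)=\alpha$ and $\std(v)=\beta$, and $T$ consists of the copies of $T'$ in $u$ and of $T''$ in $v$. A \textit{cluster} is a marked permutation of length at least 2 which is not a concatenation of two nonempty marked permutations. (The length condition is implicit in \cite{Z}, where the permutation $1$ has its own term.) Let $C_{\Gamma,\pi}$ be the set of clusters on $\pi$.

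For $\pi\in\Sn_n$ and $g\in[n-1]$, \textit{gap} $g$ is the space between $\pi_g$ and $\pi_{g+1}$. The occurrence $\pi_i\cdots\pi_j$ \textit{spans} the gaps $i,i+1,\dots,j-1$. A marked permutation is a concatenation at gap $g$ exactly when no marked occurrence spans $g$. Hence, for $n\geq2$, the definition of a cluster reads as follows:
\begin{equation}\label{e-cluster}
(\pi,T)\text{ is a cluster}\iff\text{every gap is spanned by a member of }T.
\end{equation}

\subsection{The Malvenuto--Reutenauer algebra}

The \textit{Malvenuto--Reutenauer algebra} $\FQ$ \cite{MR,DHT} is the associative $\mathbb{Q}$-algebra with basis $\{\G_\pi\}_{\pi\in\Sn}$ in which $\G_\alpha\G_\beta$ is the sum of the $\G_\pi$ over all $\pi=uv$ with $\std(u)=\alpha$ and $\std(v)=\beta$. Its identity $1$ is indexed by the empty permutation. As usual we allow infinite sums $f=\sum_\pi\langle f,\pi\rangle\G_\pi$, here with coefficients $\langle f,\pi\rangle$ in $\mathbb{Q}[s]$. In terms of coefficients, the product is
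\[
\langle fh,\pi\rangle=\sum_{\pi=uv}\langle f,\std(u)\rangle\,\langle h,\std(v)\rangle.
\]

If $f$ has constant term 1, then it is invertible, and the geometric series gives $1-f^{-1}=\sum_{k\geq1}(-1)^{k-1}(f-1)^k$. Let $\pi\in\Sn_n$ with $n\geq1$. Writing $\pi$ as a product of $k$ nonempty factors amounts to cutting it at a set $D$ of $k-1$ gaps, so
\begin{equation}\label{e-inverse}
\langle1-f^{-1},\pi\rangle=\sum_{D\subseteq[n-1]}(-1)^{|D|}\prod_{w}\langle f,\std(w)\rangle,
\end{equation}
where $w$ runs over the pieces into which $D$ cuts $\pi$.

\section{The cluster method by sieving}

\subsection{Main result}

Following \cite[Section 3.1]{Z}, set
\[
\bar F_\Gamma(s)=\sum_{\pi\in\Sn}s^{\occ_\Gamma(\pi)}\G_\pi
\quad\text{and}\quad
\bar R_\Gamma(s)=\sum_{\pi\in\Sn}\sum_{c\in C_{\Gamma,\pi}}s^{\mk_\Gamma(c)}\G_\pi.
\]

\begin{thm}[Cluster method in $\FQ$ \cite{Z}]\label{t-main}
For every set $\Gamma\subseteq\Sn$ of patterns of length at least 2,
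\[
\bar F_\Gamma(s)=\bigl(1-\G_1-\bar R_\Gamma(s-1)\bigr)^{-1}.
\]
\end{thm}

\begin{proof}
We show that $1-\bar F_\Gamma(s)^{-1}=\G_1+\bar R_\Gamma(s-1)$. Neither side has a constant term, so fix $\pi\in\Sn_n$ with $n\geq1$. Below, $D$ ranges over sets of gaps of $\pi$ and $T$ over sets of occurrences in $\pi$. Write $T\perp D$ if no member of $T$ spans a gap in $D$.

The occurrences in the pieces cut out by $D$ are the occurrences in $\pi$ that span no gap in $D$. Call their number $N(D)$. By \eqref{e-inverse} and the binomial theorem,
\begin{equation}\label{e-swap}
\begin{aligned}
\langle1-\bar F_\Gamma(s)^{-1},\pi\rangle
&=\sum_D(-1)^{|D|}s^{N(D)}\\
&=\sum_D(-1)^{|D|}\sum_{T:\,T\perp D}(s-1)^{|T|}
=\sum_T(s-1)^{|T|}\sum_{D:\,T\perp D}(-1)^{|D|}.
\end{aligned}
\end{equation}
The last inner sum runs over all subsets of the set of gaps that $T$ leaves unspanned. It is therefore $1$ if $T$ spans every gap, and $0$ otherwise. For $n\geq2$, what remains is $\langle\bar R_\Gamma(s-1),\pi\rangle$ by \eqref{e-cluster}. For $n=1$ there are no gaps and no occurrences, and what remains is $1$, the coefficient of $\G_1$.
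\end{proof}

To illustrate, take $\Gamma=\{123\}$ and $\pi=12345$. The three occurrences span the gaps $\{1,2\}$, $\{2,3\}$, and $\{3,4\}$. Grouping the sets $D$ by size, the first sum in \eqref{e-swap} is
\[
s^3-(2s^2+2s)+(3s+3)-4+1=(s-1)^2+(s-1)^3.
\]
The two terms on the right are the two clusters on $\pi$: the outer occurrences must be marked, and the middle one is optional.

\subsection{Words and weights}

Zhuang's reason for passing through words in \cite{Z} was to treat words and permutations together. The calculation above also does this, without deducing either case from the other. Let $B$ be a set of words of length at least 2 over an alphabet $A$, and define occurrences, clusters, and the series $F_B(s)$ and $R_B(s)$ in noncommuting letters as before, with every $\std$ erased. Then \eqref{e-cluster}, \eqref{e-inverse}, and \eqref{e-swap} hold for each nonempty word. The case $n=1$ now contributes every letter of $A$, and we obtain the cluster method for words:
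\[
F_B(s)=\Bigl(1-\sum_{a\in A}a-R_B(s-1)\Bigr)^{-1}.
\]

In either setting, each pattern may also be given its own variable. If $s_e$ denotes the variable of the pattern formed by the occurrence $e$, one simply expands $\prod_e s_e=\prod_e(1+(s_e-1))$ in place of $s^{N(D)}$, and a cluster with marked set $T$ receives the weight $\prod_{e\in T}(s_e-1)$.

\subsection{Comparison with earlier arguments}

The most economical earlier route to Theorem \ref{t-main} that we know of is the classical argument, applied directly to permutations. It has three steps.
\begin{enumerate}
\item Expand $s^{\occ_\Gamma(\pi)}$ as a sum over sets of marked occurrences.
\item Expand an inverse as a geometric series, and read off its coefficients from the product rule.
\item Check that every marked permutation breaks up into letters and clusters, that it does so in only one way, and that every choice of letters and clusters on the pieces of a permutation reassembles to a marked permutation of the correct weight.
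\end{enumerate}
The recursive version, as in Noonan and Zeilberger \cite{NZ}, removes one letter or cluster at a time, and it needs the same checks for the part removed. Our proof keeps the first two steps and replaces the third by $(1-1)^m=0$ for $m\geq1$. The series $\bar R_\Gamma$ is never multiplied by anything, so no bijection has to be set up.

The difference can be seen in one formula. If $T$ leaves $m(T)$ gaps unspanned, then summing over the pairs $T\perp D$ in both orders gives
\[
\sum_Dy^{|D|}s^{N(D)}=\sum_T(s-1)^{|T|}(1+y)^{m(T)}.
\]
The classical argument starts from $y=0$, where all marked permutations contribute and must then be sorted into clusters. We take $y=-1$, where the decomposable ones have already vanished.

The individual ingredients are not new. The substitution $s=1+(s-1)$ is that of Goulden and Jackson \cite{GJ}, and the description \eqref{e-cluster} of clusters appears for words in \cite[Section 2]{Ge}. Formula \eqref{e-inverse} is the standard expansion of a reciprocal. Iyudu and Vlassopoulos \cite[Corollary 4.1]{IV} use it for words at $s=0$, as the Euler characteristic of a bar complex, though not to derive the cluster method; see \cite{DK} for a homological approach to permutations. The exchange of sums in \eqref{e-swap} is inclusion--exclusion of the kind used by Whitney \cite{W} for the chromatic polynomial. It is close to the cross-cut argument in \cite[Section 5]{Ge}, and to identities between vertex-induced and edge-induced subhypergraph polynomials \cite{T}. We have not found the cluster method itself proved in this way in the literature.

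\section{Conclusion}

We have obtained the cluster method in $\FQ$ by computing the inverse of $\bar F_\Gamma(s)$ one coefficient at a time. Compared with \cite{Z}, this removes the realization in noncommuting variables, the transfer lemmas, and the appeal to the theorem for words. Compared with the direct classical argument, which is already short, the saving is a single step: the decomposition into clusters, which is the only structural fact that argument needs. In exchange, our proof involves cancellation, whereas the classical one is bijective once $s$ is replaced by $s+1$. The specializations in \cite{Z} follow from Theorem \ref{t-main} by the same homomorphisms as before.

\begin{thebibliography}{99}

\bibitem{DK} V. Dotsenko and A. Khoroshkin, Shuffle algebras, homology, and consecutive pattern avoidance, \textit{Algebra Number Theory} 7 (2013), 673--700.

\bibitem{DHT} G. Duchamp, F. Hivert, and J.-Y. Thibon, Noncommutative symmetric functions VI: free quasi-symmetric functions and related algebras, \textit{Internat. J. Algebra Comput.} 12 (2002), 671--717.

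\bibitem{EN} S. Elizalde and M. Noy, Clusters, generating functions and asymptotics for consecutive patterns in permutations, \textit{Adv. in Appl. Math.} 49 (2012), 351--374.

\bibitem{Ge} I. M. Gessel, An application of the Goulden--Jackson cluster theorem, \textit{Algebr. Comb.} 5 (2022), 1279--1286.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, \textit{J. London Math. Soc. (2)} 20 (1979), 567--576.

\bibitem{IV} N. Iyudu and I. Vlassopoulos, Homologies of monomial operads and algebras, arXiv:2008.00985 (2020).

\bibitem{MR} C. Malvenuto and C. Reutenauer, Duality between quasi-symmetric functions and the Solomon descent algebra, \textit{J. Algebra} 177 (1995), 967--982.

\bibitem{NZ} J. Noonan and D. Zeilberger, The Goulden--Jackson cluster method: extensions, applications and implementations, \textit{J. Differ. Equations Appl.} 5 (1999), 355--377.

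\bibitem{T} Y. Tadesse, Using edge-induced and vertex-induced subhypergraph polynomials, arXiv:1303.4520 (2013).

\bibitem{W} H. Whitney, A logical expansion in mathematics, \textit{Bull. Amer. Math. Soc.} 38 (1932), 572--579.

\bibitem{Z} Y. Zhuang, A lifting of the Goulden--Jackson cluster method to the Malvenuto--Reutenauer algebra, \textit{Algebr. Comb.} 5 (2022), 1391--1425; arXiv:2108.10309.

\bibitem{Zabs} Y. Zhuang, Refined consecutive pattern enumeration via a generalized cluster method, \textit{S\'em. Lothar. Combin.} 86B (2022), Article 2, 12 pp.

\end{thebibliography}
\end{document}
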